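\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\T}{\mathbf{T}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\ov}{\overline}
\newcommand{\To}{\Rightarrow}
\newcommand{\tk}[1]{#1^{\circ}}
\newcommand{\Bot}{{\bot\!\!\!\bot}}
\newcommand{\free}{\mathsf{Free}}
\newcommand{\twoexp}{\textsc{2-ExpTime}}
\newcommand{\rn}[1]{\textsf{(#1)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Ticket Entailment is 2-EXPTIME-complete,\\ and undecidable with conjunction or disjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that provability in the logic $\T_\to$ of Ticket Entailment, or equivalently type inhabitation in the basis $\mathsf{BB'IW}$, is \twoexp-complete. We then settle the decision problem for every fragment of the logic $\T$ that contains implication. With negation the problem remains \twoexp-complete. With conjunction or with disjunction it is undecidable, although the implication-conjunction fragments of the neighbouring logics $\EE$ and $\RR$ are decidable.
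\end{abstract}

Ticket Entailment $\T$ is the weakest of the three main relevance logics $\T$, $\EE$, $\RR$ of \cite{AB}. Its implicational part $\T_\to$ has modus ponens as its only rule, and its axiom schemes are the types of four combinators:
\begin{itemize}
\item $\mathsf B$ (prefixing): $(B\to C)\to((A\to B)\to(A\to C))$
\item $\mathsf B'$ (suffixing): $(A\to B)\to((B\to C)\to(A\to C))$
\item $\mathsf I$ (identity): $A\to A$
\item $\mathsf W$ (contraction): $(A\to(A\to B))\to(A\to B)$
\end{itemize}
The decidability of $\T_\to$ was open for decades. It was proved in \cite{Pad}, using the hereditarily right-maximal (HRM) lambda-terms of \cite{Bun,BDFS}, and independently in \cite{BD}, by a reduction to $\RR_\to$. Padovani's algorithm terminates by a Kruskal-type theorem, and he points out that his proof says nothing about its complexity. As far as we know, the complexity of $\T_\to$ has not been determined since.

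Much more is known about $\RR$ and $\EE$. Their implicational fragments are decidable \cite{Kri}, and $\RR_\to$ is \twoexp-complete \cite{Sch}. Kripke's method extends to their implication-negation and implication-conjunction fragments (see \cite{AB,Urq84}). All three logics are undecidable when $\to$, $\wedge$ and $\vee$ are present together \cite{Urq84}, and \cite{Knu} extends this to a wider class of logics in the same language. For the implication-conjunction fragment of $\T$, the best result we know is that it has no primitive recursive decision procedure \cite{Urq99}. We know of no decision procedure for the implication-negation fragment of $\T$.

We give the complete classification (Theorem~\ref{main}). A fragment of $\T$ that contains $\to$ is \twoexp-complete if it contains neither $\wedge$ nor $\vee$, and is undecidable otherwise. In particular $\T_\to$ is \twoexp-complete. The lower bound holds for every logic between $\T_\to$ and $\RR$, hence also for $\EE_\to$.

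\subsection*{Summary}
The hypotheses of a proof in $\T$ are ordered, and the difficulty of $\T_\to$ lies in keeping track of that order. In Section~\ref{s:calc} we show that it is enough to keep track of the greatest hypothesis. The rest of a proof can be summarised by a multiset of implications, which we call \emph{tickets}. This gives a calculus that is complete for $\T_\to$ and uses only subformulas.

In Section~\ref{s:upper} we read this calculus as a branching vector addition system, and obtain the upper bound from a theorem of Schmitz. In Section~\ref{s:lower} we obtain the lower bound by embedding $\RR_\to$ in $\T_\to$ with a single substitution. These three sections contain the whole proof for $\T_\to$.

In Section~\ref{s:neg} we prove that three further rules make the calculus complete for negation. The proof builds a relational countermodel. In Section~\ref{s:undec} we show that with $\wedge$ or $\vee$ the order of the hypotheses can be used to parse words, and we reduce Post's correspondence problem to provability. Section~\ref{s:main} collects the results.

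\section*{Preliminaries}
Formulas are built from atoms with $\to,\neg,\wedge,\vee$. The arrow associates to the right and binds least tightly. An \emph{implication} is a formula whose main connective is $\to$. The logic $\T$ has modus ponens, adjunction (from $A$ and $B$ infer $A\wedge B$), the four schemes above, and the following ones:
\begin{itemize}
\item $A\wedge B\to A$,\quad $A\wedge B\to B$,\quad $(A\to B)\wedge(A\to C)\to(A\to B\wedge C)$;
\item $A\to A\vee B$,\quad $B\to A\vee B$,\quad $(A\to C)\wedge(B\to C)\to(A\vee B\to C)$;
\item $A\wedge(B\vee C)\to(A\wedge B)\vee C$;
\item $\neg\neg A\to A$,\quad $(A\to\neg B)\to(B\to\neg A)$ (contraposition),\quad $(A\to\neg A)\to\neg A$ (reductio).
\end{itemize}
The systems $\T_\to$, $\T_{\to\neg}$, $\T_{\to\wedge}$ and $\T_+=\T_{\to\wedge\vee}$ keep only the indicated connectives, with the axioms and rules that mention no others. For a set $\mathcal C$ of connectives, the \emph{$\mathcal C$-fragment of $\T$} is the set of all theorems of $\T$ whose connectives lie in $\mathcal C$. We treat both the systems and the fragments, without assuming that they coincide. The logics $\RR$ and $\RR_\to$ are obtained from $\T$ and $\T_\to$ by adding \emph{permutation}, $(A\to B\to C)\to(B\to A\to C)$.

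We use freely that provably equivalent formulas can replace one another, and that $\T_{\to\neg}$ proves $A\to\neg\neg A$, $(A\to B)\to(\neg B\to\neg A)$ and $(\neg A\to A)\to A$. We also use two conservative extension theorems of Meyer:
\begin{enumerate}
\item every purely implicational theorem of $\RR$ is a theorem of $\RR_\to$ \cite{Mey73a};
\item every negation-free theorem of $\T$ is a theorem of $\T_+$ \cite{Mey73b}.
\end{enumerate}
The results that we take from \cite{Pad} and \cite{Sch} are stated where they are needed.

\section{From ordered hypotheses to tickets}\label{s:calc}
We first recall how to reason from hypotheses in $\T$; this is the subscripted natural deduction of \cite{AB}. We then define the ticket calculus and prove that it is sound, and complete for $\T_\to$.

\subsection{Ordered hypotheses}
A \emph{variable} is a positive integer. Fix a map $\Omega$ from variables to formulas that takes each value infinitely often, and call $\Omega(x)$ the \emph{type} of $x$. The letters $X,Y,Z$ denote finite sets of variables, and $\max\emptyset=0$. Let $\LL$ be one of the systems of the Preliminaries.

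\begin{definition}
For $X=\{x_1<\dots<x_n\}$ we write $X\Vdash A$ if $\LL$ proves $\Omega(x_1)\to\dots\to\Omega(x_n)\to A$.
\end{definition}

\begin{lemma}\label{ordered}\mbox{}
\begin{enumerate}
\item $\{x\}\Vdash\Omega(x)$.
\item (Abstraction) If $x>\max X$, then $X\cup\{x\}\Vdash B$ if and only if $X\Vdash\Omega(x)\to B$.
\item (Application) If $X\Vdash A\to B$, $Y\Vdash A$ and $\max X\le\max Y$, then $X\cup Y\Vdash B$.
\item (Transitivity) If $X\Vdash A\to B$ and $Y\Vdash B\to C$, then $X\cup Y\Vdash A\to C$.
\item If $\LL$ has conjunction, $X\Vdash A$ and $X\Vdash B$, then $X\Vdash A\wedge B$.
\end{enumerate}
\end{lemma}
\begin{proof}
Items 1 and 2 are immediate. Item 3 is Lemma 1.9 of \cite{Pad}. Its proof uses only modus ponens and instances of the four implicational schemes, so it applies to $\LL$. For item 4, take $a>\max(X\cup Y)$ of type $A$. Two applications give $X\cup Y\cup\{a\}\Vdash C$, and we abstract $a$. Item 5 is proved by induction on $|X|$. The base case is adjunction, and the step uses items 2 and 3 with the axiom $(C\to A)\wedge(C\to B)\to(C\to A\wedge B)$.
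\end{proof}

Note that a theorem $A\to B$ can always be applied, since $\max\emptyset=0$. The next lemma is standard. It is not needed for the upper bound on $\T_\to$.

\begin{lemma}\label{ident}
Let $p_1,\dots,p_m$ be the atoms of $\phi$, and let $t_\phi=(p_1\to p_1)\wedge\dots\wedge(p_m\to p_m)$.
\begin{enumerate}
\item $\T$ proves $t_\phi\to(A\to A)$ for every $A$ built from $p_1,\dots,p_m$.
\item $\T$ proves $\phi$ if and only if it proves $t_\phi\to\phi$.
\item $\T_{\to\neg}$ proves $\phi$ if and only if it proves $(p_i\to p_i)\to\phi$ for some $i$.
\end{enumerate}
\end{lemma}
\begin{proof}
By suffixing, prefixing and contraposition, $B\to B$ implies $A\to A$ when $A$ is $B\to C$, $C\to B$ or $\neg B$. The lattice axioms show that $(B\to B)\wedge(C\to C)$ implies $A\to A$ when $A$ is $B\wedge C$ or $B\vee C$. Item 1 follows by induction on $A$. Likewise $\T_{\to\neg}$ proves $(p\to p)\to(A\to A)$ whenever $p$ occurs in $A$.

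In items 2 and 3, one direction is modus ponens. For the other, take a proof of $\phi$. After a substitution, it contains only the atoms $p_i$. We show by induction that each line is implied by $t_\phi$, respectively by some $p_i\to p_i$. An axiom $A\to B$ is implied by $A\to A$, by prefixing. If $B$ is inferred from $A$ and $A\to B$, then whatever implies $A$ implies $B$. Adjunction, which occurs only in item 2, is handled by Lemma~\ref{ordered}(5).
\end{proof}

\subsection{The ticket calculus}
Let $S$ be a finite set of formulas over $\to,\neg$ that is closed under subformulas. In this subsection and in Sections~\ref{s:upper} and~\ref{s:neg}, the letters $E,F$ denote implications in $S$. For each $E$ we introduce a symbol $\tk E$, called a \emph{ticket}. A \emph{sequent} has the form $\Gamma\vdash A\To B$, where $\Gamma$ is a finite multiset of tickets and $A,B\in S$. Commas denote multiset union.

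\begin{definition}
The calculus $\K_\to(S)$ has the following rules, in which all formulas belong to $S$.
\begin{gather*}
\frac{}{\vdash A\To A}\ \rn{Id}\qquad
\frac{}{\tk{(A\to B)}\vdash A\To B}\ \rn{Use}\qquad
\frac{\Gamma\vdash A\To B\quad\Gamma'\vdash B\To C}{\Gamma,\Gamma'\vdash A\To C}\ \rn{Trans}\\[1ex]
\frac{\Gamma,\tk E\vdash A\To B}{\Gamma\vdash E\To(A\to B)}\ \rn{Abs}\qquad
\frac{\Gamma\vdash A\To E\quad\Gamma',\tk E\vdash A\To B}{\Gamma,\Gamma'\vdash A\To B}\ \rn{W}\qquad
\frac{\Gamma,\tk E,\tk E\vdash A\To B}{\Gamma,\tk E\vdash A\To B}\ \rn{Ctr}
\end{gather*}
Put $\ov{\neg A}=A$, and $\ov A=\neg A$ if $A$ is not a negation. We say that $S$ is \emph{symmetric} if it contains no formula $\neg\neg A$ and is closed under $A\mapsto\ov A$, which is then an involution of $S$. For symmetric $S$, the calculus $\K(S)$ has three more rules.
\begin{gather*}
\frac{\Gamma\vdash A\To B}{\Gamma\vdash\ov B\To\ov A}\ \rn{Neg}\qquad
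\frac{\Gamma,\tk E\vdash A\To\ov A}{\Gamma\vdash E\To\ov A}\ \rn{Red}\\[1ex]
\frac{\Gamma\vdash\ov E\To F\quad\Gamma',\tk E\vdash A\To B\quad\Gamma'',\tk F\vdash A\To B}{\Gamma,\Gamma',\Gamma''\vdash A\To B}\ \rn{Case}
\end{gather*}
A \emph{ticket calculus} is $\K_\to(S)$ or $\K(S)$, possibly with extra axioms of the form $\vdash A\To B$.
\end{definition}

A ticket stands for an implication that has been obtained somehow, from hypotheses whose position in the order is unknown.

\begin{definition}
The sequent $\tk{E_1},\dots,\tk{E_k}\vdash A\To B$ is \emph{valid} in $\LL$ if $X_1\cup\dots\cup X_k\Vdash A\to B$ whenever $X_1\Vdash E_1,\dots,X_k\Vdash E_k$. For $k=0$ this says that $\LL$ proves $A\to B$.
\end{definition}

\begin{lemma}[Soundness]\label{sound}
The rules of $\K_\to(S)$ preserve validity in $\LL$. If $\LL$ has negation, so do the rules of $\K(S)$.
\end{lemma}
\begin{proof}
The rules \rn{Id} and \rn{Use} are clear, and \rn{Trans} is transitivity. For \rn{Ctr}, choose the same set for both copies of $\tk E$. In the other cases let $X,Y,Z$ be the unions of the sets chosen for $\Gamma,\Gamma',\Gamma''$.

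\rn{Abs}. Take $e>\max X$ of type $E$ and choose $\{e\}$ for $\tk E$. The premise gives $X\cup\{e\}\Vdash A\to B$, hence $X\Vdash E\to(A\to B)$.

\rn{W}. Take $a>\max(X\cup Y)$ of type $A$. The first premise gives $X\cup\{a\}\Vdash E$. Choosing this set for $\tk E$ in the second gives $X\cup Y\cup\{a\}\Vdash A\to B$. Apply this to $\{a\}\Vdash A$ and abstract $a$.

\rn{Neg}. Apply the theorem $(A\to B)\to(\ov B\to\ov A)$.

\rn{Red}. As for \rn{Abs}, $X\Vdash E\to(A\to\ov A)$. Use transitivity and the theorem $(A\to\ov A)\to\ov A$.

\rn{Case}. Let $G=A\to B$. As for \rn{Abs}, $Y\Vdash E\to G$ and $Z\Vdash F\to G$. Hence $Y\Vdash\neg G\to\ov E$. With $X\Vdash\ov E\to F$, transitivity gives $X\cup Y\cup Z\Vdash\neg G\to G$. Apply the theorem $(\neg G\to G)\to G$.
\end{proof}

\subsection{Completeness for $\T_\to$}
Consider simply-typed lambda-terms over our typed variables, and let $\free(M)$ be the set of free variables of $M$. A term is \emph{HRM} if in each subterm $\lambda x.M$ the variable $x$ is the greatest element of $\free(M)$, and each subterm $MN$ satisfies $\max\free(M)\le\max\free(N)$.

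\begin{theorem}[{\cite[Lemmas 1.5 and 1.10]{Pad}}]\label{hrm}
$\T_\to$ proves $\phi$ if and only if there is a closed $\beta$-normal HRM-term of type $\phi$. The types of all subterms of such a term are subformulas of $\phi$.
\end{theorem}

The next lemma cuts a term at subterms that do not contain its greatest free variable, and records only their types. The cut recalls the stable parts of \cite{Pad} and the maximal free expressions of \cite{Hug}. The point is that the relative order of the subterms that are cut off can be forgotten.

\begin{lemma}\label{decomp}
Let $M$ be a non-closed $\beta$-normal HRM-term of type $B$, all of whose subterms have types in $S$. Let $x=\max\free(M)$ have type $A$. There are non-closed proper subterms $M_1,\dots,M_k$ of $M$, whose types $E_1,\dots,E_k$ are implications, such that:
\begin{enumerate}
\item $\free(M_1)\cup\dots\cup\free(M_k)=\free(M)\setminus\{x\}$;
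\item $\K_\to(S)$ derives $\tk{E_1},\dots,\tk{E_k}\vdash A\To B$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on the size of $M$. If $M=x$, take $k=0$ and use \rn{Id}.

Suppose $M=PQ$, with $Q$ of type $C$. The term $P$ is not closed, because $M$ is normal and so has a head variable. Since $M$ is HRM, $x=\max\free(Q)$. The induction hypothesis for $Q$ gives a list of subterms and a sequent $\Gamma\vdash A\To C$. By \rn{Use} and \rn{Trans} we get $\Gamma,\tk{(C\to B)}\vdash A\To B$. If $x\notin\free(P)$, add $P$ to the list. Otherwise the induction hypothesis for $P$ gives a second list and $\Gamma'\vdash A\To(C\to B)$. Concatenate the lists and use \rn{W}.

Suppose $M=\lambda y.P$ and $B=C\to D$. Then $y=\max\free(P)$. The induction hypothesis for $P$ gives subterms $N_1,\dots,N_l$ of types $F_1,\dots,F_l$ such that $\bigcup_i\free(N_i)=\free(M)$ and
\[\tk{F_1},\dots,\tk{F_l}\vdash C\To D.\]
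Number them so that $x$ is free exactly in $N_1,\dots,N_j$. Then $j\ge1$. For $i\le j$ we have $x=\max\free(N_i)$, so the induction hypothesis for $N_i$ gives a list and a sequent $\Gamma_i\vdash A\To F_i$. By \rn{Abs} we get $\tk{F_2},\dots,\tk{F_l}\vdash F_1\To B$. One use of \rn{Trans} and $j-1$ uses of \rn{W} then give
\[\Gamma_1,\dots,\Gamma_j,\tk{F_{j+1}},\dots,\tk{F_l}\vdash A\To B.\]
The required list consists of the lists for $N_1,\dots,N_j$, followed by $N_{j+1},\dots,N_l$.
\end{proof}

\begin{proposition}\label{compl-imp}
Let $S$ be the set of subformulas of an implicational formula $A\to B$. Then $\T_\to$ proves $A\to B$ if and only if $\K_\to(S)$ derives $\vdash A\To B$.
\end{proposition}
\begin{proof}
One direction is Lemma~\ref{sound}. For the other, Theorem~\ref{hrm} gives a closed normal HRM-term of type $A\to B$. It has the form $\lambda x.M$ with $\free(M)=\{x\}$. Apply Lemma~\ref{decomp} to $M$. The $M_i$ are non-closed, and item 1 says that they have no free variables. Hence $k=0$.
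\end{proof}

\section{Deciding the ticket calculus}\label{s:upper}
A sequent of the ticket calculus is a pair of formulas together with a vector of natural numbers. We can therefore use the machines with which \cite{Sch} decides $\RR_\to$.

\begin{definition}
An \emph{expansive branching vector addition system with states} (BVASS) has a finite set of states, a dimension $d$, unary rules $q\xrightarrow{\pm e_i}q'$, where $e_i$ is a unit vector, and split rules $q\leadsto q_1+q_2$. A \emph{run} is a finite tree labelled with pairs of a state and a vector of $\mathbb N^d$, in which each inner node is of one of three kinds:
\begin{itemize}
\item $(q,v)$ with one child $(q',v\pm e_i)$, for a rule $q\xrightarrow{\pm e_i}q'$;
\item $(q,v_1+v_2)$ with children $(q_1,v_1)$ and $(q_2,v_2)$, for a rule $q\leadsto q_1+q_2$;
\item $(q,v+e_i)$ with one child $(q,v+2e_i)$ (an \emph{expansion}).
\end{itemize}
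\end{definition}

\begin{theorem}[{\cite[Section 4.3]{Sch}}, using \cite{DJLL}]\label{bvass}
Given an expansive BVASS and states $r,\ell$, one can decide in doubly exponential time whether there is a run with root $(r,0)$ and all leaves $(\ell,0)$.
\end{theorem}

\begin{lemma}\label{decide}
Given a ticket calculus over $S$ and $A,B\in S$, one can decide in doubly exponential time whether $\vdash A\To B$ is derivable.
\end{lemma}
\begin{proof}
Take one coordinate for each ticket $\tk E$, with unit vector $e_E$, so that vectors are multisets of tickets. The states are $\ell$, the pairs $(A,B)$, and auxiliary states $[E,A,B]$ and $[E,F,A,B]$. The rules are as follows; the last three lines are present only for $\K(S)$.
\[
\begin{array}{ll}
\rn{Id}\text{ and extra axioms }\vdash A\To B & (A,A)\leadsto\ell+\ell,\qquad (A,B)\leadsto\ell+\ell\\
\rn{Use} & (A,B)\xrightarrow{-e_{A\to B}}\ell\\
\rn{Trans} & (A,C)\leadsto(A,B)+(B,C)\\
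\rn{Abs} & (E,A\to B)\xrightarrow{+e_E}(A,B)\\
\rn{W} & (A,B)\leadsto(A,E)+[E,A,B],\qquad [E,A,B]\xrightarrow{+e_E}(A,B)\\
\rn{Neg} & (\ov B,\ov A)\leadsto(A,B)+\ell\\
\rn{Red} & (E,\ov A)\xrightarrow{+e_E}(A,\ov A)\\
\rn{Case} & (A,B)\leadsto(\ov E,F)+[E,F,A,B],\\
& [E,F,A,B]\leadsto[E,A,B]+[F,A,B]
\end{array}
\]
Consider runs all of whose leaves are $(\ell,0)$. No rule leaves $\ell$, so such a run with root $(\ell,v)$ has $v=0$. A derivation of $\Gamma\vdash A\To B$ translates rule by rule into a run with root $((A,B),\Gamma)$, with expansions for \rn{Ctr}.

Conversely, take a run. Expansions at an auxiliary state can be moved towards the root, past the split that introduced this state. After this they occur only at states $(A,B)$, where they are instances of \rn{Ctr}, and the run reads as a derivation. The BVASS has polynomial size, and Theorem~\ref{bvass} applies.
\end{proof}

\section{From Relevant Implication to Ticket Entailment}\label{s:lower}
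Provability in $\RR_\to$ is \twoexp-hard \cite{Sch}, and we reduce it to $\T_\to$. Meyer and Giambrone \cite{MG} embed the positive part of $\RR$ in that of $\T$, with the help of a truth constant. We use a related idea that needs only implication. A hypothesis of type $o\to o$ can be attached to any proof of a formula that ends in $o$. If that hypothesis is recent enough, the restriction on application disappears.

Fix an atom $o$. For an implicational formula $A$ without $o$, let $A^\sigma$ be the result of replacing each atom $p$ by $(o\to o)\to p\to o$. Then $A^\sigma$ has the form
\[C_1^\sigma\to\dots\to C_k^\sigma\to(o\to o)\to p\to o\qquad(k\ge0).\]

\begin{lemma}\label{freeapp}
Let $\LL=\T_\to$.
\begin{enumerate}
\item If $X\Vdash A^\sigma$ and $u$ has type $o\to o$, then $X\cup\{u\}\Vdash A^\sigma$.
\item If $X\Vdash A^\sigma\to B^\sigma$ and $Y\Vdash A^\sigma$, then $X\cup Y\Vdash B^\sigma$, whatever the maxima of $X$ and $Y$.
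\end{enumerate}
\end{lemma}
\begin{proof}
(1) Take an increasing sequence $Z$ of variables above $X\cup\{u\}$ whose types are the $k+2$ antecedents of $A^\sigma$. Then $X\cup Z\Vdash o$. As $u\le\max Z$, we may apply $\{u\}\Vdash o\to o$ to get $X\cup\{u\}\cup Z\Vdash o$. Abstract $Z$.

(2) Write $B^\sigma$ in the form displayed above. Take $c_1<\dots<c_k<u<c$ above $X\cup Y$, of types $C_1^\sigma,\dots,C_k^\sigma$, $o\to o$, $p$. Using (1) we have
\[Y\cup\{u\}\Vdash A^\sigma,\qquad\{c_i,u\}\Vdash C_i^\sigma\ \ (1\le i\le k),\qquad\{u\}\Vdash o\to o,\qquad\{c\}\Vdash p.\]
The maxima of these sets are $u,\dots,u,c$. So we can apply $X\Vdash A^\sigma\to B^\sigma$ to them in turn, and get $X\cup Y\cup\{c_1,\dots,c_k,u,c\}\Vdash o$. Abstract the new variables.
\end{proof}

\begin{proposition}\label{hard}
Every set of formulas that contains the theorems of $\T_\to$ and is contained in $\RR$ is \twoexp-hard.
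\end{proposition}
\begin{proof}
Let $\phi$ be implicational, without $o$. The map $\phi\mapsto\phi^\sigma$ is computable in logarithmic space. It suffices to show that $\RR_\to\vdash\phi$ implies $\T_\to\vdash\phi^\sigma$, and that $\RR\vdash\phi^\sigma$ implies $\RR_\to\vdash\phi$.

Take $f<b<a$ of types $A^\sigma\to B^\sigma\to C^\sigma$, $B^\sigma$, $A^\sigma$. Then $\{f,a\}\Vdash B^\sigma\to C^\sigma$, and Lemma~\ref{freeapp}(2) gives $\{f,b,a\}\Vdash C^\sigma$. So $\T_\to$ proves the image under $\sigma$ of each instance of permutation. Since $\sigma$ is a substitution, the first implication follows by induction on a proof of $\phi$ in which $o$ does not occur.

For the second, let $t=t_\phi$. By Lemma~\ref{ident}(1) and permutation, $t\to A$ is equivalent to $A$ in $\RR$ for each $A$ built from the atoms of $\phi$. In $\phi^\sigma$, substitute $\neg t$ for $o$ and $\neg p$ for each atom $p$ of $\phi$. Then $p^\sigma$ becomes $(\neg t\to\neg t)\to(\neg p\to\neg t)$. This is equivalent in $\RR$ to $(t\to t)\to(t\to p)$, hence to $p$. Thus $\RR\vdash\phi^\sigma$ implies $\RR\vdash\phi$, and so $\RR_\to\vdash\phi$.
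\end{proof}

\section{Negation}\label{s:neg}
With negation we no longer have HRM-terms, and we prove completeness semantically. From an underivable sequent we build a ternary relational model, in the style of Routley and Meyer \cite{RM}, that respects all of $\T$. Its worlds are made of multisets in which several formulas, and not just two, stand next to the tickets. Section~\ref{ss:ref} shows that such multisets add nothing to the calculus and admit a cut rule.

\subsection{Frames}
\begin{definition}
A \emph{frame} is a set of \emph{worlds} with a ternary relation $R$ and an involution $*$ such that:
\begin{enumerate}
\item[(F1)] if $Rxyw$ and $Rwzs$, then $Ryzv$ and $Rxvs$ for some $v$;
\item[(F2)] if $Rxyw$ and $Rwzs$, then $Rxzv$ and $Ryvs$ for some $v$;
\item[(F3)] if $Rxyz$, then $Rxyw$ and $Rwyz$ for some $w$;
\item[(F4)] if $Rxyz$, then $Rxz^*y^*$;
\item[(F5)] $Rxxx$ and $Rxx^*x$.
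\end{enumerate}
A \emph{model} assigns to each atom the set of worlds at which it holds. Conjunction and disjunction are evaluated classically at each world. We put $x\models\neg A$ if $x^*\not\models A$, and $x\models A\to B$ if $Rxyz$ and $y\models A$ always imply $z\models B$. Let $|A|=\{x\mid x\models A\}$.
\end{definition}

Our frames have no distinguished worlds. The second item below makes up for this, by Meyer's coherence argument \cite{Mey71}.

\begin{lemma}\label{frames}
In every model:
\begin{enumerate}
\item $|A|\subseteq|B|$ for each axiom $A\to B$ of $\T$. For the axioms of $\T_+$, only \textup{(F1)--(F3)} are needed.
\item $|A|\subseteq|B|$ for each theorem $A\to B$ of $\T$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Prefixing, suffixing, contraction and contraposition follow directly from (F1), (F2), (F3) and (F4) respectively. Reductio follows from $Rxx^*x$. The other axioms need no condition on $R$.

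(2) Define \emph{good} formulas by induction. No atom is good. The connectives $\neg,\wedge,\vee$ act classically on goodness. An implication $A\to B$ is good if $|A|\subseteq|B|$ and, in addition, $B$ is good whenever $A$ is. The two rules of $\T$ preserve goodness, so it suffices to show that the axioms are good.

By (1), we need only check that the consequent of an axiom is good when its antecedent is. Each such check has a classical part, which is a tautology, and an inclusion to verify if the consequent is an implication. For prefixing and suffixing the inclusion is the monotonicity of $|A\to B|$ in $|B|$ and its antitonicity in $|A|$. For contraction, $|A|\subseteq|A\to B|$ gives $|A|\subseteq|B|$ by $Rxxx$. For contraposition, $|A|\subseteq|\neg B|$ gives $|B|\subseteq|\neg A|$ because $*$ is an involution. The lattice axioms are immediate.
\end{proof}

\subsection{Refutable contexts}\label{ss:ref}
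Until the end of Section~\ref{ss:worlds}, fix a symmetric $S$ and the calculus $\K(S)$, possibly with extra axioms. Writing a sequent means that it is derivable. By \rn{Neg}, the relation $\Gamma\vdash A\To\ov B$ is symmetric in $A$ and $B$.

A chain such as $A\To B\To C$ abbreviates uses of \rn{Trans} on sequents already obtained, possibly turned around by \rn{Neg}. A sequent may occur more than once in a chain. The repeated copies of its tickets are then removed by \rn{Ctr} without comment.

\begin{definition}
A \emph{context} is a finite multiset of tickets and formulas of $S$. We write contexts additively, and $\Gamma$ always denotes a context made of tickets only. The set $\Bot$ of \emph{refutable} contexts is the least set such that:
\begin{enumerate}
\item[(R1)] if $\Gamma\vdash A\To\ov B$, then $\Gamma+A+B\in\Bot$;
\item[(R2)] if $\Gamma\vdash A\To\ov A$ and $\Gamma'\vdash\ov A\To A$, then $\Gamma+\Gamma'\in\Bot$;
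\item[(R3)] if $\Gamma\vdash A\To E$ and $m+\tk E\in\Bot$, then $\Gamma+m+A\in\Bot$;
\item[(R4)] if $\Gamma\vdash\ov E\To F$, $m+\tk E\in\Bot$ and $n+\tk F\in\Bot$, then $\Gamma+m+n\in\Bot$;
\item[(R5)] if $m+2n\in\Bot$, then $m+n\in\Bot$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{back}
If $\Gamma+A_1+A_2\in\Bot$, then $\Gamma\vdash A_1\To\ov{A_2}$.
\end{lemma}
\begin{proof}
Consider a context in which every occurrence of a formula is coloured $1$ or $2$, in such a way that occurrences of colour $i$ are occurrences of $A_i$. Let $\Gamma$ be its tickets and $J$ the set of colours that appear. We prove by induction on the generation of $\Bot$ that, if the context is refutable, then $\Gamma$ \emph{closes} $J$ in the following sense:
\begin{itemize}
\item if $J=\{i,j\}$, where $i=j$ is allowed, then $\Gamma\vdash A_i\To\ov{A_j}$;
\item if $J=\emptyset$, then $\Gamma\vdash D\To\ov D$ and $\Gamma\vdash\ov D\To D$ for some $D$.
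\end{itemize}
The case $J=\{1,2\}$ is the lemma.

Rule (R1) is immediate. For (R2), use the chains $A\To\ov A\To A\To\ov A$ and $\ov A\To A\To\ov A\To A$. For (R5), colour both copies of $n$ alike and use \rn{Ctr}.

For the other two rules we need two remarks. Suppose that $\Gamma'+\tk E$ closes $J'$.

(a) \emph{If $J'=\{j\}$ then $\Gamma'\vdash E\To\ov{A_j}$, and if $J'=\emptyset$ then $\Gamma'\vdash E\To\ov E$.} The first statement is \rn{Red}. For the second, \rn{Red} gives $\Gamma'\vdash E\To D$ and $\Gamma'\vdash E\To\ov D$, and we use $E\To D\To\ov E$.

(b) \emph{If $\Gamma\vdash A_i\To E$, then $\Gamma+\Gamma'$ closes $J'\cup\{i\}$.} If $i\in J'$, this is \rn{W}. Otherwise $J'=\{j\}$ with $j\ne i$, or $J'=\emptyset$. By (a) we have the chain $A_i\To E\To\ov{A_j}$, respectively $A_i\To E\To\ov E\To\ov{A_i}$.

Rule (R3) is settled by (b). For (R4), let $J'$ and $J''$ be the sets of colours of $m$ and $n$. The rule is symmetric in $(E,m)$ and $(F,n)$, so there are four cases.
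\begin{itemize}
\item $J'=\{i\}$. By (a) we have the chain $A_i\To\ov E\To F$. Apply (b) to $F$ and $n$.
\item $J'=J''=\{1,2\}$. Use \rn{Case}.
\item $J'=\emptyset$ and $J''=\{1,2\}$. By (a) we have the chain $\ov F\To E\To\ov E\To F$. Use \rn{Case}, taking the sequent given by $n+\tk F$ for both of its last premises, and then \rn{Ctr}.
\item $J'=J''=\emptyset$. By (a) we have $E\To\ov E$ and the chain $\ov E\To F\To\ov F\To E$. Conclude as for (R2).\qedhere
\end{itemize}
\end{proof}

\begin{lemma}[Cut]\label{cut}
If $m+C\in\Bot$ and $c+\ov C\in\Bot$, then $m+c\in\Bot$.
\end{lemma}
\begin{proof}
Say that a context $c$ \emph{replaces} $C$ if $m+C\in\Bot$ implies $m+c\in\Bot$ for all $m$. The following three conditions are sufficient for this:
\begin{enumerate}
\item[($\alpha$)] $\Gamma\vdash C\To\ov B$ implies $\Gamma+B+c\in\Bot$;
\item[($\beta$)] $\Gamma\vdash C\To\ov C$ implies $\Gamma+c\in\Bot$;
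\item[($\gamma$)] $\Gamma\vdash C\To E$ and $n+\tk E\in\Bot$ imply $\Gamma+n+c\in\Bot$.
\end{enumerate}
To see this, we show by induction on the generation of $\Bot$ that $m+kC\in\Bot$ implies $m+c\in\Bot$ for all $k\ge1$. Mark the $k$ occurrences of $C$. Rule (R2) cannot apply. For (R1), use ($\alpha$) if one occurrence is marked and ($\beta$) if both are. For (R3)--(R5), apply the induction hypothesis to each premise that has marked occurrences, and then apply the same rule. In (R3), if the displayed $A$ is marked, use ($\gamma$) instead of the rule. Finally merge the copies of $c$ by (R5).

We verify the three conditions in four situations, using (R5) freely.

(1) \emph{If $\Gamma_0\vdash A\To C$, then $\Gamma_0+A$ replaces $C$.} For ($\alpha$) and ($\beta$), apply (R1) to $A\To C\To\ov B$ and to $A\To C\To\ov C\To\ov A$. For ($\gamma$), apply (R3) to $A\To C\To E$.

(2) \emph{If $c+\tk F\in\Bot$, then $c$ replaces $\ov F$.} In ($\alpha$) we have $\Gamma\vdash B\To F$, and (R3) applies. In ($\beta$) and ($\gamma$) we have $\Gamma\vdash\ov F\To F$ and $\Gamma\vdash\ov F\To E$ respectively, and (R4) applies.

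(3) \emph{If $\Gamma_0\vdash\ov C\To C$, then $\Gamma_0$ replaces $C$.} For ($\alpha$), apply (R1) to $B\To\ov C\To C\To\ov B$. Condition ($\beta$) is (R2). For ($\gamma$), apply (R4) to $\ov E\To\ov C\To C\To E$, using $n+\tk E$ twice.

(4) \emph{If $c+\ov C\in\Bot$, then $c$ replaces $C$.} In ($\alpha$) we have $\Gamma\vdash B\To\ov C$, so $\Gamma+B$ replaces $\ov C$ by (1). In ($\beta$), $\Gamma$ replaces $\ov C$ by (3). In ($\gamma$) we have $\Gamma\vdash\ov E\To\ov C$, so $c+\Gamma+\ov E\in\Bot$ by (1), and $n$ replaces $\ov E$ by (2).

Statement (4) is the lemma.
\end{proof}

\begin{lemma}\label{basic}
Let $F=A\to B$ belong to $S$.
\begin{enumerate}
\item $D+\ov D\in\Bot$ for all $D\in S$, and $\tk F+A+\ov B\in\Bot$.
\item If $m+\tk E\in\Bot$, then $m+E\in\Bot$.
\item If $\Gamma+\tk E+A+\ov B\in\Bot$, then $\Gamma+E+\ov F\in\Bot$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1 is (R1) with \rn{Id} or \rn{Use}. Item 2 is (R3) with \rn{Id}. For item 3, use Lemma~\ref{back}, then \rn{Abs}, then (R1).
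\end{proof}

\subsection{Worlds}\label{ss:worlds}
For sets $u,v$ of contexts let $u+v=\{m+n\mid m\in u,\ n\in v\}$. Call $u$ \emph{closed} if $u+u\subseteq u$. A sum of closed sets is closed, and so is $\langle m\rangle=\{m,2m,3m,\dots\}$. Say that $u$ and $v$ are \emph{compatible} if $u+v$ does not meet $\Bot$. Let $u^*$ be the greatest set compatible with $u$.

\begin{definition}
A \emph{world} is a set $x$ of contexts such that $x$ and $x^*$ are closed and $x^{**}=x$.
\end{definition}

So $*$ is an involution on worlds. A set is included in a world $z$ if and only if it is compatible with $z^*$. The next lemma plays the part of the usual extension lemma for prime theories.

\begin{lemma}\label{extend}
Let $u$ and $v$ be closed.
\begin{enumerate}
\item If $u$ and $v$ are compatible, there is a world $x$ with $u\subseteq x$ and $v\subseteq x^*$.
\item If $z$ is a world and $u+v\subseteq z$, there is a world $w\supseteq u$ with $w+v\subseteq z$.
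\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Zorn's lemma, extend $(u,v)$ to a maximal pair $(x,y)$ of compatible closed sets. The set $x\cup(x+y)$ is closed and compatible with $y$, so $x+y\subseteq x$. Let $m\in x^*$. By (R5), $\langle m\rangle$ is compatible with $x$. Since $x+y\subseteq x$, so is the closed set $y\cup\langle m\rangle\cup(y+\langle m\rangle)$. Hence $m\in y$. This shows $y=x^*$, and $x=y^*$ by symmetry.

(2) Apply (1) to $u$ and $v+z^*$.
\end{proof}

Call a context $m$ \emph{usable} if it contains at least one formula, and all its formulas are implications. In that case let $\tk m$ be the result of turning each formula $E$ of $m$ into the ticket $\tk E$. For worlds $x,y,z$ we put
\[\hat x=\{\tk m\mid m\in x,\ m\text{ usable}\},\qquad\qquad Rxyz\iff\hat x+y\subseteq z.\]

\begin{lemma}\label{isframe}
The worlds form a frame.
\end{lemma}
\begin{proof}
The set $\hat x$ is closed, because a sum of usable contexts is usable. By Lemma~\ref{basic}(2), $\hat x$ is compatible with $x^*$, so $\hat x\subseteq x$. Moreover $Rxyw$ implies $\hat x+\hat y\subseteq\hat w$. Indeed, if $\Gamma\in\hat x$ and $m\in y$ is usable, then $\Gamma+m\in w$ is usable and $\tk{(\Gamma+m)}=\Gamma+\tk m$.

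If $Rxyw$ and $Rwzs$, we therefore have $\hat x+\hat y+z\subseteq s$. Lemma~\ref{extend}(2) with $u=\hat y+z$ and $v=\hat x$ gives (F1), and with $u=\hat x+z$ and $v=\hat y$ it gives (F2).

If $Rxyz$, then $(\hat x+y)+y\subseteq z$. Lemma~\ref{extend}(2) gives a world $w\supseteq\hat x+y$ with $w+y\subseteq z$. As $\hat w\subseteq w$, this proves (F3).

The relation $Rxyz$ says that $\hat x+y+z^*$ does not meet $\Bot$, which gives (F4). Finally $\hat x+x+x^*$ and $\hat x+x^*+x^*$ are included in $x+x^*$, which gives (F5).
\end{proof}

We make this frame a model by letting an atom $p$ hold at $x$ if and only if $p\in x$.

\begin{lemma}\label{truth}
For all $D\in S$ and all worlds $x$, we have $x\models D$ if and only if $D\in x$.
\end{lemma}
\begin{proof}
First, exactly one of $D\in x$ and $\ov D\in x^*$ holds. They cannot both hold, since $D+\ov D\in\Bot$. If both fail, there are $n\in x^*$ and $m\in x$ with $n+D\in\Bot$ and $m+\ov D\in\Bot$. Then $m+n\in\Bot$ by Lemma~\ref{cut}, which is impossible.

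We now argue by induction on $D$. Atoms are clear, and negations follow from what was just shown. Let $D=F=A\to B$.

Suppose $F\in x$, $Rxyz$ and $A\in y$. Then $\tk F+A\in z$. By Lemma~\ref{basic}(1), $\ov B\notin z^*$, so $B\in z$. Hence $x\models F$.

Suppose $F\notin x$, so that $\ov F\in x^*$. We claim that $\hat x+\langle A\rangle+\langle\ov B\rangle$ does not meet $\Bot$. Otherwise, by (R5), $\tk m+A+\ov B\in\Bot$ for some usable $m\in x$. Apply Lemma~\ref{basic}(3) to one formula of $m$, and Lemma~\ref{basic}(2) to the others. This gives $m+\ov F\in\Bot$, a contradiction.

By the claim and Lemma~\ref{extend}(1), there is a world $y$ that contains $A$ and is compatible with $\hat x+\langle\ov B\rangle$. By the same lemma, there is a world $z\supseteq\hat x+y$ with $\ov B\in z^*$. Then $Rxyz$, $y\models A$ and $z\not\models B$. Hence $x\not\models F$.
\end{proof}

\begin{lemma}\label{counter}
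For $A,B\in S$, the sequent $\vdash A\To B$ is derivable if and only if $|A|\subseteq|B|$ in this model.
\end{lemma}
\begin{proof}
If it is derivable, then $A+\ov B\in\Bot$. So $A\in x$ implies $\ov B\notin x^*$, that is, $B\in x$. If it is not derivable, then $\langle A\rangle$ and $\langle\ov B\rangle$ are compatible, by (R5) and Lemma~\ref{back}. Lemma~\ref{extend}(1) gives a world $x$ with $A\in x$ and $\ov B\in x^*$, so $B\notin x$. In both cases we conclude by Lemma~\ref{truth}.
\end{proof}

\subsection{Completeness}
\begin{proposition}\label{compl-neg}
Let $S$ be symmetric.
\begin{enumerate}
\item For $A,B\in S$ the following are equivalent: $\T_{\to\neg}$ proves $A\to B$; $\T$ proves $A\to B$; $\K(S)$ derives $\vdash A\To B$.
\item Let $\phi$ have atoms $p_1,\dots,p_m$. Suppose that $S$ contains $\phi$, each $p_i\to p_i$, and an atom $\tau$ that does not occur in $\phi$. Then $\T$ proves $\phi$ if and only if $\K(S)$ with the extra axioms $\vdash\tau\To(p_i\to p_i)$ derives $\vdash\tau\To\phi$.
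\end{enumerate}
\end{proposition}
\begin{proof}
(1) The first statement implies the second trivially. The second implies the third by Lemmas~\ref{frames}(2), \ref{isframe} and~\ref{counter}. The third implies the first by Lemma~\ref{sound}.

(2) Suppose the sequent is derivable. When $t_\phi$ is substituted for $\tau$, the extra axioms become valid in $\T$. The proof of Lemma~\ref{sound} is unaffected by the substitution. So $\T$ proves $t_\phi\to\phi$, and hence $\phi$.

Conversely, if $\T$ proves $\phi$, it proves $t_\phi\to\phi$ by Lemma~\ref{ident}(2). Take the model built from the calculus with the extra axioms. We have $|\tau|\subseteq|t_\phi|$ by Lemma~\ref{counter}, and $|t_\phi|\subseteq|\phi|$ by Lemma~\ref{frames}(2). By Lemma~\ref{counter} again, $\vdash\tau\To\phi$ is derivable.
\end{proof}

\section{Conjunction and disjunction}\label{s:undec}
Lemma~\ref{decomp} forgets the relative order of the subterms that it cuts off. With conjunction this is no longer possible, because two proofs can be required to use the same hypotheses. We read a set of hypotheses as a word. The restriction on application lets us add a letter at its right end. A conjunction with a test on the first letter lets us add a letter at its left end. This is enough to parse linear context-free languages and to intersect them.

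Contraction could identify a new letter with its neighbour. We prevent this by using words with no two equal adjacent letters, much as square-free words are used in \cite{CH}.

\subsection{The formula of an instance}
Take an instance $(u_1,v_1),\dots,(u_k,v_k)$ of Post's correspondence problem, which is undecidable \cite{Post}. It has a solution if and only if the linear context-free languages
\[\{u_{i_1}\cdots u_{i_r}\,\#\,i_r\cdots i_1\mid r\ge1\}\qquad\text{and}\qquad\{v_{i_1}\cdots v_{i_r}\,\#\,i_r\cdots i_1\mid r\ge1\}\]
have a common word. Replace each letter $c$ by $cc'$, where $c'$ is a new letter, and call the resulting languages $\mathcal L_1,\mathcal L_2\subseteq\Sigma^+$.

We can compute grammars for $\mathcal L_1$ and $\mathcal L_2$ with start symbols $N_1$ and $N_2$, with disjoint sets of nonterminals, none of them useless, and with productions of the forms
\[N::=a,\qquad N::=N'a,\qquad N::=aN'.\]
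A word generated by a nonterminal is a factor of a word of $\mathcal L_1$ or $\mathcal L_2$. So it is non-empty and \emph{has no two equal adjacent letters}.

We use the following atoms, called \emph{predicates}: $U_a$ and $F_a$ for each $a\in\Sigma$, the nonterminals, $H_\pi$ for each production $\pi$ of the third form, and $G$. Let $o$ and $e$ be two more atoms. For predicates $P,Q$ put $[P]=P\to o$. We treat the two connectives at once, by letting $P\sqcap Q$ stand throughout for one of
\[[P]\wedge[Q]\qquad\text{or}\qquad P\vee Q\to o.\]

\begin{definition}\label{formula}
Let $\rho_1,\dots,\rho_m$ list the following formulas, where $a$ and $b$ range over $\Sigma$:
\begin{enumerate}
\item $[U_a]\to[F_a]$ and $[F_a]\to[U_b]\to[F_a]$;
\item $[U_a]\to[N]$, for each production $N::=a$;
\item $[N']\to[U_a]\to[N]$, for each production $N::=N'a$;
\item $[U_a]\to[N']\to[H_\pi]$ and $(H_\pi\sqcap F_a)\to[N]$, for each production $\pi=(N::=aN')$;
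\item $(N_1\sqcap N_2)\to[G]$;
\item $([U_a]\to[G])\to[G]$.
\end{enumerate}
Put
\[\kappa=\rho_1\to\dots\to\rho_m\to e\to(o\to o),\qquad\Phi=\kappa\to\rho_1\to\dots\to\rho_m\to e\to[G].\]
\end{definition}

Besides $\to$, the formula $\Phi$ contains only $\wedge$ in the first version and only $\vee$ in the second. The hypothesis $\kappa$ makes sure that every $\rho_i$ is used, as relevance demands.

\subsection{From a common word to a proof}
\begin{lemma}\label{toproof}
If $\mathcal L_1\cap\mathcal L_2\ne\emptyset$, then $\Phi$ is provable: in $\T_{\to\wedge}$ for the first version, and in $\T_+$ for the second.
\end{lemma}
\begin{proof}
In both versions, $Z\Vdash[P]$ and $Z\Vdash[Q]$ imply $Z\Vdash P\sqcap Q$. This follows from Lemma~\ref{ordered}(5), together with the axiom $[P]\wedge[Q]\to(P\vee Q\to o)$ in the second version.

Let $Z$ be an increasing sequence of variables of types $\kappa,\rho_1,\dots,\rho_m,e$. We must show that $Z\Vdash[G]$. Successive applications give $Z\Vdash o\to o$. Let $a_1\cdots a_n\in\mathcal L_1\cap\mathcal L_2$, and take $x_1<\dots<x_n$ above $Z$, with $x_i$ of type $[U_{a_i}]$. Put $Z_{i,j}=Z\cup\{x_i,\dots,x_j\}$.

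By transitivity, $Z_{i,i}\Vdash[U_{a_i}]$. The variable of each $\rho_l$ belongs to $Z$. So $\rho_l$ can be applied to a formula obtained from a set that contains $Z$, without enlarging that set. The formulas (1) thus give $Z_{i,j}\Vdash[F_{a_i}]$ for all $i\le j$, by induction on $j$.

Next, if $N$ generates $a_i\cdots a_j$, then $Z_{i,j}\Vdash[N]$. We argue by induction on $j-i$, according to the first production used.
\begin{itemize}
\item For $N::=a_i$, apply (2).
\item For $N::=N'a_j$, apply (3) to $Z_{i,j-1}\Vdash[N']$ and then to $Z_{j,j}\Vdash[U_{a_j}]$.
\item For $\pi=(N::=a_iN')$, apply the first formula of (4) to $Z_{i,i}\Vdash[U_{a_i}]$ and then to $Z_{i+1,j}\Vdash[N']$. This gives $Z_{i,j}\Vdash[H_\pi]$, hence $Z_{i,j}\Vdash H_\pi\sqcap F_{a_i}$. Apply the second formula of (4).
\end{itemize}
In each case the maxima of the arguments increase, as Lemma~\ref{ordered}(3) requires.

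So $Z_{1,n}\Vdash N_1\sqcap N_2$, and $Z_{1,n}\Vdash[G]$ by (5). Abstracting $x_n$ and applying (6) gives $Z_{1,n-1}\Vdash[G]$. Repeating this for $x_{n-1},\dots,x_1$ gives $Z\Vdash[G]$.
\end{proof}

\subsection{From a proof to a common word}
We use the ordered semilattice semantics of Urquhart \cite{Urq72}. The worlds are the finite sets of positive integers, and
\[RXYZ\iff\max X\le\max Y\text{ and }Z=X\cup Y.\]
Conditions (F1), (F2), (F3) hold, with witnesses $Y\cup Z$, $X\cup Z$, $X\cup Y$ respectively. Moreover $\emptyset\models A\to B$ if and only if $|A|\subseteq|B|$. By Lemma~\ref{frames}(1), every axiom of $\T_+$ holds at $\emptyset$ in every model. Both rules preserve this, so every theorem of $\T_+$ holds at $\emptyset$.

\begin{lemma}\label{toword}
If $\T$ proves either version of $\Phi$, then $\mathcal L_1\cap\mathcal L_2\ne\emptyset$.
\end{lemma}
\begin{proof}
Label each positive integer with a letter of $\Sigma$ or with a predicate, using each label infinitely often. A finite set $X$ is a \emph{text} if all its labels are letters. Let $w(X)$ be the word that they spell in increasing order. To each predicate we attach a set of texts:
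\begin{align*}
\|U_a\|&=\{X\mid w(X)=a\},\\
\|F_a\|&=\{X\mid w(X)\text{ begins with }a\},\\
\|N\|&=\{X\mid N\text{ generates }w(X)\},\\
\|H_\pi\|&=\{X\cup\{i\}\mid X\in\|N'\|,\ i\text{ has label }a\}\qquad\text{for }\pi=(N::=aN'),\\
\|G\|&=\{X\mid w(X)\text{ is a prefix of a word of }\mathcal L_1\cap\mathcal L_2\}.
\end{align*}
We define a model. A predicate $P$ holds exactly at the singletons $\{j\}$ such that $j$ has label $P$. The atom $e$ holds only at $\emptyset$. The atom $o$ holds exactly at the sets $X\cup\{j\}$ such that $j>\max X$, the label of $j$ is a predicate $P$, and $X\in\|P\|$.

Then $|[P]|=\|P\|$. Indeed, if $X\models[P]$, take $j>\max X$ with label $P$. We get $X\cup\{j\}\models o$, so $X\in\|P\|$. Conversely, let $X\in\|P\|$ and let $j\ge\max X$ have label $P$. Since $X$ is a text, $j>\max X$, and so $X\cup\{j\}\models o$. It follows that $|P\sqcap Q|=\|P\|\cap\|Q\|$ in both versions.

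We check that each $\rho_l$ holds at $\emptyset$, following the numbering of Definition~\ref{formula}.
\begin{enumerate}
\item The first formula is clear. For the second, adding an element $i\ge\max X$ to a non-empty $X$ does not change its minimum.
\item This is clear.
\item Let $X\in\|N'\|$ and let $i\ge\max X$ have label $a$. As $N$ generates $w(X)a$, the word $w(X)$ does not end with $a$. So $i>\max X$, and $w(X\cup\{i\})=w(X)a$.
\item The first formula is clear. For the second, let $X\in\|N'\|$, let $i$ have label $a$, and suppose that $w(X\cup\{i\})$ begins with $a$. As $N$ generates $a\,w(X)$, the word $w(X)$ does not begin with $a$. So $i<\min X$, and $w(X\cup\{i\})=a\,w(X)$.
\item This is clear.
\item Let $X\models[U_a]\to[G]$, and take $i>\max X$ with label $a$. Then $X\cup\{i\}\in\|G\|$, hence $X\in\|G\|$.
\end{enumerate}
The formula $\kappa$ also holds at $\emptyset$. To see this, let $X_1\models\rho_1,\dots,X_m\models\rho_m$ and $X_{m+1}\models e$, with $\max X_1\le\dots\le\max X_{m+1}$. Then $X_{m+1}=\emptyset$, so all the $X_l$ are empty, and $\emptyset\models o\to o$.

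If $\T$ proves $\Phi$, so does $\T_+$, and $\emptyset\models\Phi$. All the antecedents of $\Phi$ hold at $\emptyset$, so $\emptyset\in\|G\|$. Thus the empty word is a prefix of some word of $\mathcal L_1\cap\mathcal L_2$.
\end{proof}

\section{The decidable and the undecidable}\label{s:main}
\begin{theorem}\label{main}\mbox{}
\begin{enumerate}
\item Provability in $\T_\to$ and provability in $\T_{\to\neg}$ are \twoexp-complete. Provability in $\T_{\to\wedge}$ is undecidable.
\item Let $\{\to\}\subseteq\mathcal C\subseteq\{\to,\neg,\wedge,\vee\}$. The $\mathcal C$-fragment of $\T$ is \twoexp-complete if $\mathcal C\subseteq\{\to,\neg\}$, and undecidable otherwise.
\end{enumerate}
\end{theorem}
\begin{proof}
All the \twoexp{} lower bounds are instances of Proposition~\ref{hard}.

For the upper bounds, let $\phi$ be the input, with double negations deleted. In each of the cases below, $S$ is the least set that meets the stated requirements, and it has polynomial size. Lemma~\ref{decide} decides the resulting sequents.
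\begin{itemize}
\item The system $\T_\to$ proves no atom. If $\phi$ is an implication, we use Proposition~\ref{compl-imp}.
\item For $\T_{\to\neg}$, by Lemma~\ref{ident}(3) it suffices to test $(p\to p)\to\phi$ for each atom $p$ of $\phi$. We use Proposition~\ref{compl-neg}(1).
\item For the $\{\to,\neg\}$-fragment of $\T$, and so for its $\{\to\}$-fragment, we use Proposition~\ref{compl-neg}(2).
\end{itemize}

Finally, by Lemmas~\ref{toproof} and~\ref{toword}, an instance of Post's problem has a solution if and only if $\T$ proves $\Phi$, in either version. For the first version this is also equivalent to provability in $\T_{\to\wedge}$. The formula $\Phi$ is computable from the instance, and its connectives are $\{\to,\wedge\}$ or $\{\to,\vee\}$. So $\T_{\to\wedge}$ is undecidable, and so is every fragment of $\T$ that contains $\to$ together with $\wedge$ or $\vee$.
\end{proof}

\end{document}
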